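\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,array}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\gtd}{\operatorname{gtd}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\Symp}{\mathbf{Sp}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title{Generically multiply transitive homogeneous spaces of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the generically doubly transitive actions of all simple algebraic groups of types other than ${\sf A}_l$ and ${\sf E}_6$ in characteristic zero. If the Weyl group contains $-1$, these are, birationally, the actions on flag varieties, and this holds in every characteristic. For $\Spin_{2l}$ with $l$ odd there are three families. We also classify the generically triply transitive actions in all types other than ${\sf A}_l$: up to finite quotients, the only homogeneous spaces that occur besides flag varieties are the cones of pure spinors in odd rank. In type ${\sf A}_l$ the problem is shown to contain the classification of all prehomogeneous vector spaces.
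\end{abstract}

\maketitle

\section{\bf Introduction}

An action of a connected algebraic group $G$ on an irreducible variety $X$ is {\it generically $n$-transitive} if $G$ has an open orbit in $X^n$. Following {\sc V.~L.~Popov} \cite{P}, we write $\gtd(G:X)$ for the supremum of such $n$. This number is a birational invariant, so only homogeneous spaces matter. The following problem is posed in \cite[Remark 5]{P}.

\begin{question}\label{q}
For which closed subgroups $Q$ of a reductive group $G$ is $\gtd(G:G/Q)\geqslant 2$?
\end{question}

The actions that are $2$-transitive in the usual sense were found by {\sc F.~Knop} \cite{Kn}. In \cite{P} the numbers $\gtd(G:G/Q)$ are calculated for maximal parabolic $Q$. {\sc R.~Devyatov} \cite{D} calculated them for all parabolic $Q$ outside type ${\sf A}$. It is also shown in \cite{P} that proper reductive subgroups never have the property in Question~\ref{q}, while some nonparabolic subgroups do.

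Here we consider arbitrary subgroups $Q$. Let $G$ be semisimple. We lose nothing by assuming that $G$ is simply connected and $Q$ is connected. Fix opposite Borel subgroups $B$ and $B^-$, and for a weight $\lambda$ put $\lambda^*=-w_0\lambda$, where $w_0$ is the longest element of the Weyl group.

\begin{definition}\label{eig}
Let $\chi$ be a character of $Q$. We denote by $A_Q(\lambda,\chi)$ the space of all $f\in k[G]$ such that
\[
f(bgq)=\lambda(b)\chi(q)f(g)\qquad (b\in B^-,\ g\in G,\ q\in Q).
\]
Its nonzero elements are called {\it eigenfunctions} of {\it weight} $\lambda$ and {\it character} $\chi$.
\end{definition}

The main results are Theorems~\ref{t1}--\ref{t5}. The first is the tool used throughout.

\begin{theorem}\label{t1}
Let ${\rm char}\,k$ be arbitrary, and let $Q$, $Q'$ be closed connected subgroups of $G$. There is an open $G$-orbit in $G/Q\times G/Q'$ if and only if
\begin{equation}\label{crit}
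\sum\nolimits_\lambda \dim A_Q(\lambda,\chi)\cdot\dim A_{Q'}(\lambda^*,\chi')\leqslant 1\quad\text{for all characters $\chi$, $\chi'$.}
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let ${\rm char}\,k$ be arbitrary, and let $G$ have no simple factor of type ${\sf A}_l$ $(l\geqslant2)$, ${\sf D}_l$ $(l$ odd$)$ or ${\sf E}_6$. Then $\gtd(G:G/Q)\geqslant2$ if and only if $Q$ is parabolic.
\end{theorem}

For a $G$-variety $X$, let $\Lambda(X)$ be the lattice of weights of the $B^-$-eigenvectors in $k(X)$. Its rank is called the rank of $X$. The variety $X$ is {\it spherical} if $B^-$ has an open orbit in it.

\begin{theorem}\label{t3}
Let ${\rm char}\,k=0$ and $G=\Spin_{2l}$, with $l\geqslant5$ odd. Then $\gtd(G:G/Q)\geqslant 2$ if and only if one of the following holds.
\begin{enumerate}
\item[\rm(a)] $G/Q$ is spherical, and $\Lambda(G/Q)$ is either $0$ or $\mathbb Z\mu$ with $\mu^*\neq\pm\mu$.
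\item[\rm(b)] $Q$ lies in the stabilizer $P$ of an isotropic subspace $E\subset k^{2l}$ of dimension $l-2$, and its image in $\GL(E)$ is parabolic. Moreover, $Q$ contains the unipotent radical of $P$ and one of the two factors $\SL_2$ of $\Spin(E^\perp/E)$.
\item[\rm(c)] $Q$ is the identity component of the inverse image of
\[
H\times K\subset\GL(E)\times\SO(E^\perp/E)
\]
in the stabilizer of an isotropic subspace $E$ of dimension $l-4$. Here $H$ is parabolic in $\GL(E)$, and $K$ is the parabolic subgroup of codimension $5$ in an irreducibly embedded $\Spin_7\subset\SO_8$.
\end{enumerate}
\end{theorem}

In the next statement $P_S$ is the standard parabolic subgroup corresponding to a set $S$ of nodes (see Section~\ref{conv}).

\begin{theorem}\label{t4}
Let ${\rm char}\,k=0$, let $G$ be simple and not of type ${\sf A}$, and let $Q$ be nonparabolic. Then $\gtd(G:G/Q)\geqslant3$ if and only if $G=\Spin_{2l}$ with $l$ odd and $Q$ is conjugate to the commutator group of $P_{l-1}$ or $P_l$. In that case $G/Q$ is the cone of nonzero pure spinors, and $\gtd(G:G/Q)=3$.
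\end{theorem}

Adding the parabolic subgroups found in \cite[Theorem 3]{P} and \cite{D}, we obtain

\begin{corollary}\label{c1}
Let ${\rm char}\,k=0$ and let $G$ be simple, not of type ${\sf A}$. Up to conjugacy, the proper connected subgroups $Q$ with $\gtd(G:G/Q)\geqslant3$ are those of Table~$1$.
\end{corollary}

\begin{center}\small
\begin{tabular}{c|c|c}
type of $G$ & $Q$ & $\gtd$\\ \hline\hline
${\sf B}_l$, ${\sf C}_l$ & $P_1,\ P_l$ & $3$\\ \hline
${\sf D}_l$, $l$ even & $P_1,\ P_{l-1},\ P_l,\ P_{1,l-1},\ P_{1,l},\ P_{l-1,l}$ & $3$\\ \hline
${\sf D}_l$, $l$ odd & $P_1,\ P_{l-1},\ P_l,\ P_{1,l-1},\ P_{1,l},\ (P_{l-1},P_{l-1}),\ (P_l,P_l)$ & $3$\\ \hline
${\sf E}_6$ & $P_1,\ P_6$ & $4$\\ \hline
${\sf E}_7$ & $P_7$ & $3$
\end{tabular}

\medskip
Table $1$
\end{center}

Theorems~\ref{t2} and \ref{t3} and Corollary~\ref{c1} thus give $\gtd(G:G/Q)$ for {\it every} homogeneous space of every simple group outside types ${\sf A}$ and ${\sf E}_6$, in characteristic zero. The last theorem explains the absence of type~${\sf A}$.

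\begin{theorem}\label{t5}
Let ${\rm char}\,k$ be arbitrary. Let $n\geqslant2$, let $W\ne0$ be a vector space, and let $H\subseteq\GL(W)$ be a closed connected subgroup. Put $V=W\oplus k$ and $r=\dim V$, and regard $H$ as a subgroup of $\PGL(V)$. Embed $V$ in $k^{nr-1}$. Let $Q$ be the identity component of the group of elements of $G=\SL_{nr-1}$ that preserve $V$ and induce an element of $H$ on $\PP(V)$. Then
\[
\gtd(G:G/Q)\geqslant n\ \Longleftrightarrow\ \text{$H$ has an open orbit in $W$.}
\]
\end{theorem}

So for each $n\geqslant2$ a list in type ${\sf A}$ would include a list of all prehomogeneous vector spaces, reductive or not.

\begin{remark}
The answer to Question~\ref{q} given here is not complete. For ${\sf E}_6$ and $n=2$ we have the criterion of Theorem~\ref{t1}, but I have not turned it into a list. Nonsimple groups are treated only in Theorems~\ref{t1} and \ref{t2}.
\end{remark}

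\begin{remark}
Theorems~\ref{t1} and \ref{t2} are claimed as new only in positive characteristic. In characteristic zero, Theorem~\ref{t1} follows from Schur's lemma and is a standard multiplicity criterion, cf.\ \cite{VK} and \cite[Theorem 6]{P}. Theorem~\ref{t2} then also follows from {\sc D.~Panyushev}'s theory of doubled actions \cite{Pa}. Replacing complete reducibility by leading terms and geometric reductivity is an idea familiar from \cite{Gr}.
\end{remark}

\begin{remark}
The classification of spherical spaces of rank one (\cite{A}, \cite{Br}, \cite[Table~1]{W}) makes case (a) of Theorem~\ref{t3} explicit. It consists of the parabolic subgroups, the connected kernels of their characters $\mu$ with $\mu^*\neq\pm\mu$, and the spaces parabolically induced from those of Table~2 (up to interchanging $\alpha_{l-1}$ and $\alpha_l$). The kernels of characters appear in \cite[Example 2]{P}. The spaces in case (b) need not be spherical.
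\end{remark}

\begin{center}\small
\begin{tabular}{c|c}
space & $\mu$ is proportional to\\ \hline\hline
$\SL_r/\GL_{r-1}$ & $\alpha_l$, \ or \ $\alpha_j+\ldots+\alpha_{l-2}+\alpha_l$\\ \hline
$(\SL_2\times\SL_2)/\SL_2$ & $\alpha_j+\alpha_l$, \ $j\leqslant l-3$\\ \hline
$\SL_4/\Symp_4$ & $\alpha_{l-3}+2\alpha_{l-2}+\alpha_l$\\ \hline
$\Spin_8/\Spin_7$ & $\alpha_{l-3}+2\alpha_{l-2}+\alpha_{l-1}+2\alpha_l$
\end{tabular}

\medskip
Table $2$
\end{center}

\section{\bf Conventions, notation, and terminology}\label{conv}

The base field $k$ is algebraically closed. Its characteristic is zero in Sections~\ref{sD} and \ref{s3}.

We put $T=B\cap B^-$ and denote by $U^-$ the unipotent radical of $B^-$. Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are numbered as in \cite{Bou}, and we write $\lambda=\sum a_i(\lambda)\varpi_i$. If $f$ is an eigenfunction of weight $\lambda$, then $a_i(f):=a_i(\lambda)$. We call $\lambda$ and $f$ {\it self-dual} if $\lambda^*=\lambda$.

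$P_S=L_SU_S$ is the parabolic subgroup containing $B$ whose character group is generated by the $\varpi_i$ with $i\in S$. Here $U_S$ is its unipotent radical and $L_S\supseteq T$ is a Levi subgroup. The opposite parabolic subgroup is $P_S^-$.

The weight of an eigenfunction is dominant, and it is zero only for constants. In characteristic zero, let $E(\lambda)$ be the simple module of highest weight $\lambda$. Matrix coefficients identify $A_Q(\lambda,\chi)$ with the space of $Q$-eigenvectors of character $\chi$ in $E(\lambda)$.

We use the following known facts.

\smallskip

(F1) A connected group has an open orbit in an irreducible variety if and only if all its rational invariants are constant \cite{Ro}.

(F2) The algebra $k[G^n]$ is factorial and its units are constants \cite{FI}. Hence, for a connected group acting on $G^n$ by left and right translations, the prime factors of a semi-invariant are semi-invariants, and a rational semi-invariant is a ratio of coprime regular ones. In particular, the prime eigenfunctions, taken up to scalars, correspond to the $B^-$-stable prime divisors of $G/Q$.

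(F3) Let $Q\subseteq P$, with $P$ connected, and let $z\in(G/P)^n$ have an open orbit. Then $G$ has an open orbit in $(G/Q)^n$ if and only if $G_z$ has an open orbit in the fiber over $z$.

(F4) Let ${\rm char}\,k=0$, and let $P_S$ be minimal among the parabolic subgroups containing $Q$. After a conjugation in $P_S$ we have $Q=M\ltimes N$, where $N=Q\cap U_S$ and $M\subseteq L_S$ is a connected reductive group lying in no proper parabolic subgroup of $L_S$. This follows from the Borel--Tits theorem \cite[30.3]{Hu} and the conjugacy of Levi subgroups. The connected center of $M$ lies in the center of $L_S$, since otherwise $M$ would lie in a proper Levi subgroup of $L_S$.

(F5) Let ${\rm char}\,k=0$, let $L'$ be a product of special linear groups, and let $M'$ be a connected semisimple subgroup such that $L'/M'$ is spherical of rank one. After removing the factors of $L'$ contained in $M'$, the pair is $\Symp_4\subset\SL_4$ or a diagonal $\SL_2\subset\SL_2\times\SL_2$. See \cite{A}, \cite{Br}, \cite[Table 1]{W}.

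\section{\bf Properties of generically doubly transitive actions}

\begin{proposition}\label{p1}
Condition \eqref{crit} is necessary and sufficient for the existence of an open $G$-orbit in $G/Q\times G/Q'$.
\end{proposition}

\begin{proof}
{\it Step} 1. Let $R_\chi$ and $R'_{\chi'}$ be the spaces of right semi-invariants in $k[G]$ of $Q$ and $Q'$ with characters $\chi$ and $\chi'$. They are $G$-modules under $(g\cdot f)(x)=f(g^{-1}x)$. The space $A_Q(\lambda,\chi)$ consists of the $U^-$-fixed vectors of $T$-weight $-\lambda$ in $R_\chi$. Put
\[
I(\chi,\chi')=(R_\chi\otimes R'_{\chi'})^G .
\]
By (F1) and (F2), an open orbit exists if and only if $\dim I(\chi,\chi')\leqslant1$ for all $\chi$, $\chi'$.

Fix a total order on the weight lattice that is compatible with addition and makes the positive roots positive. For $0\ne F\in I(\chi,\chi')$, decompose $F$ under the action of $T$ on the first factor, and let ${\rm in}(F)$ be the component of least weight. The operation ${\rm in}$ is multiplicative.

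Let $V\subseteq R_\chi$ and $V'\subseteq R'_{\chi'}$ be the smallest subspaces with $F\in V\otimes V'$. They are $G$-modules, and $F$ puts them in duality. If $-\lambda$ is the least weight of $V$, then $\lambda$ is the greatest weight of $V'$. Therefore
\[
{\rm in}(F)\in V_{-\lambda}\otimes V'_\lambda\subseteq A_Q(\lambda,\chi)\otimes\dot w_0A_{Q'}(\lambda^*,\chi').
\]
Filtering $I(\chi,\chi')$ by $\lambda$, we see that its dimension does not exceed the sum in \eqref{crit}. This proves sufficiency.

\smallskip

{\it Step} 2. Take nonzero $f\in A_Q(\lambda,\chi)$ and $f'\in\dot w_0A_{Q'}(\lambda^*,\chi')$. We claim that
\begin{equation}\label{lift}
(f\otimes f')^e={\rm in}(F)\quad\text{for some $e>0$ and $F\in I(e\chi,e\chi')$.}
\end{equation}

Let now $V$ and $V'$ be the $G$-modules generated by $f$ and $f'$. Then $kf$ is the least weight space of $V$, and $kf'$ is the greatest weight space of $V'$. Let $\xi$ be the linear form on $V\otimes V'$ that equals $1$ at $f\otimes f'$ and vanishes on the other $(T\times T)$-weight spaces. It is fixed by the diagonal $T$. So $B\cdot\xi$ is an orbit of a unipotent group on an affine variety, and is closed. As $G/B$ is complete, $G\cdot\xi$ is closed too.

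By geometric reductivity \cite{Ha}, there are $e>0$ and $\Phi\in S^e(V\otimes V')^G$ with $\Phi(\xi)=1$. Let $F$ be the image of $\Phi$ under multiplication in $k[G\times G]$. The weights of $\Phi$ in the first factor are at least $-e\lambda$. The component of weight $-e\lambda$ has weight $e\lambda$ in the second factor, and hence equals $\Phi(\xi)(f\otimes f')^e$. This gives \eqref{lift}.

\smallskip

{\it Step} 3. Suppose that \eqref{crit} fails for $\chi$, $\chi'$. Then there are two nonproportional tensors $f_1\otimes f_1'$ and $f_2\otimes f_2'$ as in Step 2. Let $F_1$, $F_2$ be given by \eqref{lift}. Passing to powers, we may assume that $e$ is the same for both. In the domain $k[G\times G]$ the $e$th powers of nonproportional elements are not proportional. So $F_1$ and $F_2$ are linearly independent in $I(e\chi,e\chi')$, and there is no open orbit.
\end{proof}

\begin{corollary}\label{sd}
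If $\gtd(G:G/Q)\geqslant2$, then any two self-dual eigenfunctions with the same character are proportional.
\end{corollary}

\begin{proof}
Apply \eqref{crit} with $Q'=Q$ and $\chi'=\chi$.
\end{proof}

\begin{corollary}\label{sph}
If $X=G/Q$ is spherical and $\Lambda(X)\cap\Lambda(X)^*=0$, then $\gtd(G:X)\geqslant2$.
\end{corollary}

\begin{proof}
As $X$ is spherical, every $A_Q(\lambda,\chi)$ has dimension at most $1$. If $\lambda_1$ and $\lambda_2$ both contribute to \eqref{crit}, then $\lambda_1-\lambda_2$ and $\lambda_1^*-\lambda_2^*$ lie in $\Lambda(X)$. Hence $\lambda_1=\lambda_2$.
\end{proof}

\begin{lemma}\label{zero}
If any two eigenfunctions with the same character are proportional, then $Q$ is parabolic.
\end{lemma}

\begin{proof}
By (F2) we have $k(G/Q)^{U^-}=k$. So $U^-$ has an open orbit in $G/Q$, and after conjugating $Q$ this is the orbit of the base point. That orbit is $B^-$-stable, whence $B^-=U^-(Q\cap B^-)$. Thus $Q\cap B^-$ contains a maximal torus of $G$. After a conjugation by an element of $U^-$ we have $T\subseteq Q$.

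Let $n_+$ and $n_-$ be the numbers of positive and negative root subgroups contained in $Q$. Then $\dim Q=\dim T+n_++n_-$, see \cite[13.20]{Bor}, and $\dim (Q\cap B^-)\geqslant\dim T+n_-$. Since $B^-Q$ is dense in $G$, we get $n_+\geqslant\dim G/B^-$. Therefore $B\subseteq Q$.
\end{proof}

\section{\bf \boldmath $\gtd(G:G/Q)\geqslant2$ for $G$ of type ${\sf D}_l$, $l$ odd}\label{sD}

In this section $G=\Spin_{2l}$ with $l\geqslant5$ odd, and $X=G/Q$. The involution $\lambda\mapsto\lambda^*$ interchanges $a_{l-1}$ and $a_l$ and fixes the other coordinates. We denote by $S_i$ the subgroup $\SL_2$ corresponding to $\alpha_i$.

Let $1\leqslant s\leqslant l-2$ and $m=l-s$. The group $P_s$ is the stabilizer of an $s$-dimensional isotropic subspace, and $P_s/U_s$ is a double cover of $\GL_s\times\SO_{2m}$. Consider the element of $\SO_{2l}$ that interchanges the two vectors in each of the first $l-1$ pairs of a hyperbolic basis. It carries $P_s$ to $P_s^-$ and induces an automorphism $\sigma$ of $\GL_s\times\SO_{2m}$. On $\GL_s$ this is the inverse transpose. On $\SO_{2m}$ it is conjugation by an orthogonal matrix of determinant $(-1)^{m-1}$.

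\begin{lemma}\label{ind}
Let $Q\subseteq P_s$, and let $\overline Q$ be the image of $Q$ in $\GL_s\times\SO_{2m}$. If $\gtd(G:X)\geqslant2$, then this group has a dense $(\overline Q,\sigma\overline Q)$-double coset. The converse holds if $U_s\subseteq Q$.
\end{lemma}

\begin{proof}
For the first claim we may replace $Q$ by $QU_s$. So let $U_s\subseteq Q$. The point $(P_s,P_s^-)$ has an open orbit in $(G/P_s)^2$, with stabilizer $L_s$. Up to a finite covering, the fiber of $X^2$ over it is the product of the coset spaces of $\overline Q$ and $\sigma\overline Q$. Now apply (F3).
\end{proof}

\begin{proposition}\label{suff}
In cases {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem~{\rm\ref{t3}} we have $\gtd(G:X)\geqslant2$.
\end{proposition}

\begin{proof}
Case (a) follows from Corollary~\ref{sph}. For the other two we use Lemma~\ref{ind}. If $H$ is parabolic in $\GL_s$, then $\sigma H$ is conjugate to an opposite parabolic subgroup. So $\GL_s$ has a dense $(H,\sigma H)$-double coset.

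In case (b) we have $m=2$, and $\sigma$ interchanges the two simple factors of $\SO_4$. One of them lies in $\overline Q$ and the other in $\sigma\overline Q$. Hence every $(\overline Q,\sigma\overline Q)$-double coset is the full inverse image of its projection to $\GL_s$, and one of them is dense.

In case (c) we have $m=4$. Lift the subgroups to $\Spin_8$. The groups $\Spin_7$ and $\sigma\Spin_7$ are the stabilizers of nonisotropic vectors in the two half-spin modules. It is classical that their product is $\Spin_8$ and their intersection is ${\bf G}_2$. So the $(K,\sigma K)$-double cosets correspond to the ${\bf G}_2$-orbits in $\Spin_7/K\times\sigma\Spin_7/\sigma K$. Both factors are five-dimensional quadrics, on which ${\bf G}_2$ is transitive. The Bruhat decomposition of ${\bf G}_2$ gives an open orbit.
\end{proof}

\begin{proposition}\label{nec}
If $\gtd(G:X)\geqslant2$, then one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds.
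\end{proposition}

\begin{proof}
{\it Step} 1. Call an eigenfunction {\it basic} if $a_{l-1}=a_l=0$. Basic eigenfunctions are self-dual. Applying Corollary~\ref{sd} to monomials in the prime ones, we find that
\begin{equation}\label{indep}
\text{the characters of the basic primes are linearly independent.}
\end{equation}

Put $P^-=P^-_{\{1,\ldots,l-2\}}$. An eigenfunction is basic exactly when it is a left semi-invariant of $P^-$. By (F2) and Corollary~\ref{sd}, $k(X)^{P^-}=k$. So $P^-$ has an open orbit $\mathcal O=P^-\cdot x$ in $X$, and a prime eigenfunction is basic exactly when its divisor misses $\mathcal O$.

The semisimple part of $P^-$ is $S_{l-1}S_l$. Let $\Gamma$ be the image of the stabilizer $P^-_x$ in the corresponding quotient $\PGL_2\times\PGL_2$ of $P^-$. The $B^-$-stable closed subsets of $\mathcal O$ correspond to the $\Gamma$-stable closed subsets of $B^-\backslash P^-=\PP^1\times\PP^1$. If $x=gQ$, the restriction of an eigenfunction $f$ to $P^-g$ is a section of the line bundle of bidegree $(a_{l-1}(f),a_l(f))$ on this surface. Thus the nonbasic primes $f$ correspond to the minimal $\Gamma$-stable curves in $\PP^1\times\PP^1$, and $(a_{l-1}(f),a_l(f))$ is a positive multiple of the bidegree of the curve.

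\smallskip

{\it Step} 2. Suppose that $\Gamma$ contains neither factor $\PGL_2$. We claim that
\begin{equation}\label{bal}
\text{every eigenfunction divides a self-dual one.}
\end{equation}
If both projections of $\Gamma$ are proper subgroups of $\PGL_2$, each has a finite orbit on $\PP^1$. Then there are primes with $(a_{l-1},a_l)=(a,0)$ and $(0,b)$, where $a,b>0$, and \eqref{bal} follows. If one projection is surjective, then $\Gamma$ is the graph of an automorphism, because $\PGL_2$ is simple. The only $\Gamma$-stable curve then has bidegree $(1,1)$, and every eigenfunction is self-dual.

Let $h=f_1/f_2\in k(X)$ be a ratio of eigenfunctions whose weight $\mu$ satisfies $\mu^*=\pm\mu$. Choose a self-dual eigenfunction $F$ divisible by $f_1f_2$, of weight $\lambda$, say. Then $F$, $Fh$ and $Fh^{-1}$ are eigenfunctions with the same character $\chi$. If $\mu^*=\mu$, then $h$ is constant by Corollary~\ref{sd}. If $\mu^*=-\mu\neq0$, then both $\lambda$ and $\lambda+\mu$ contribute to \eqref{crit} for $\chi'=\chi$, which is impossible.

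Taking $\mu=0$ we see that $X$ is spherical. We also see that $a_l-a_{l-1}$ is injective on $\Lambda(X)$, and that no nonzero $\mu\in\Lambda(X)$ satisfies $\mu^*=\pm\mu$. This is case (a).

\smallskip

{\it Step} 3. Applying the diagram automorphism if necessary, we may now assume that $\Gamma=\PGL_2\times\Gamma_1$, where the first factor corresponds to $\alpha_{l-1}$. Then
\begin{equation}\label{van}
a_{l-1}(f)=0\quad\text{for every eigenfunction $f$,}
\end{equation}
and the nonbasic primes correspond to the finite orbits of $\Gamma_1$ on $\PP^1$.

Suppose that there is at most one such orbit. A $B^-$-eigenvector in $k(X)$ whose weight has $a_l=0$ is then a ratio of basic eigenfunctions, and so is constant. Hence $X$ is spherical and $a_l$ is injective on $\Lambda(X)$. Together with \eqref{van}, this gives case (a).

Assume from now on that there are at least two finite orbits. Then $\Gamma_1^0$ lies in a torus, so $\PGL_2/\Gamma_1$ is affine of positive dimension. It carries a nonconstant regular function that is semi-invariant under the Borel subgroup. Pulling it back to $\mathcal O$, we obtain a ratio $f/f_0$ of coprime eigenfunctions, of weight $e\alpha_l$ with $e>0$. This ratio is regular on $\mathcal O$, so $f_0$ is basic. Since the weight of $f$ is dominant and $a_{l-2}(\alpha_l)=-1$, we have $a_{l-2}(f_0)\geqslant e$. Therefore
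\begin{equation}\label{Delta}
\text{there is a basic prime $\Delta$ with $a_{l-2}(\Delta)>0$.}
\end{equation}

\smallskip

{\it Step} 4. Suppose that $Q$ lies in a conjugate of $P_{l-2}$, say in $P_{l-2}$ itself. Put $Y=P_{l-2}/Q\subseteq X$. The image of $\mathcal O$ in $G/P_{l-2}$ is the open $P^-$-orbit, which contains the base point. So we may take $x\in Y$, and $\mathcal O\cap Y$ is a dense orbit of $P^-\cap P_{l-2}=P^-\cap L_{l-2}$ in $Y$.

This group is an almost direct product of a solvable group and $S_{l-1}S_l$. Since $\Gamma$ contains the first factor $\PGL_2$, the stabilizer of $x$ contains $S_{l-1}$. Being a normal subgroup, $S_{l-1}$ fixes every point of $\mathcal O\cap Y$, and hence of $Y$. Thus $Q$ contains the normal closure of $S_{l-1}$ in $P_{l-2}$. That closure is $S_{l-1}U_{l-2}$, because the Lie algebra of $U_{l-2}$ is generated by $k^{l-2}\otimes k^4$, in which $S_{l-1}$ has no fixed vectors.

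It follows that $Q_1=QS_l$ is a group, and $\gtd(G:G/Q_1)\geqslant2$. Both $S_{l-1}$ and $S_l$ act trivially on $P_{l-2}/Q_1$. By Step 1, all eigenfunctions for $Q_1$ are basic. By Corollary~\ref{sd} and Lemma~\ref{zero}, $Q_1$ is parabolic. So the image of $Q$ in $\GL_{l-2}$ is parabolic, and we are in case (b).

\smallskip

{\it Step} 5. Assume for the rest of the proof that $Q$ lies in no conjugate of $P_{l-2}$. Write $Q=M\ltimes N\subseteq P_S$ as in (F4). Let $Z$ be the connected center of $L_S$, and put $L'=(L_S,L_S)$ and $M'=(M,M)$. The character group of $Q$ has rank at most $\dim Z=|S|$, with equality only if $Z\subseteq M$.

For $j\in S$, the highest vector of $E(\varpi_j)$ gives an eigenfunction $\Delta_j$. It is prime because its weight is fundamental. By \eqref{van} we have $l-1\notin S$, and by assumption $l-2\notin S$. So $\Delta$ and the $\Delta_j$ with $j\in S\setminus\{l\}$ are distinct basic primes. Now \eqref{indep} yields
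\begin{equation}\label{all}
l\in S,\qquad M=ZM',\qquad\text{there are no other basic primes.}
\end{equation}

Let $s$ be the largest element of $S\setminus\{l\}$, or $0$ if this set is empty, and put $m=l-s\geqslant3$. Then $L'$ is a product of special linear groups. The last factor is $\SL_m$, with nodes $s+1,\ldots,l-1$.

Every simple $L'$-module has the form $E(\lambda)^{U_S}$, where $a_j(\lambda)=0$ for $j\in S$. A nonzero $M'$-fixed vector in it is a $Q$-eigenvector. It is basic by \eqref{van}, and it is divisible by no $\Delta_j$. By \eqref{all} it is a scalar multiple of a power of $\Delta$. So if $M'\neq L'$, the affine variety $L'/M'$ is spherical of rank one, and by \eqref{Delta} the factor $\SL_m$ acts on it nontrivially. From (F5) we conclude that
\begin{equation}\label{M}
M'=L',\quad\text{or}\quad\text{$m=4$ and $M'$ is $L'$ with the last factor replaced by $\Symp_4$.}
\end{equation}

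\smallskip

{\it Step} 6. Since $Z\subseteq Q$, the Lie algebra $\mathfrak n$ of $N$ is the sum of its intersections with the $Z$-weight spaces of the Lie algebra $\mathfrak u$ of $U_S$. For $j\in S$, let $\mathfrak u_j$ be the weight space containing the root $\alpha_j$. These spaces generate $\mathfrak u$.

We claim that $\mathfrak u_j\subseteq\mathfrak n$ for $j\in S\setminus\{l\}$. By \eqref{M}, the $M$-module $\mathfrak u_j$ is simple. So otherwise $\mathfrak u_j\cap\mathfrak n=0$. The simple factor of $L_{S\setminus\{j\}}$ containing the node $j$ is a group $\SL_{a+b}$, in which $\mathfrak u_j$ is the upper right block. Thus $Q$ acts on $k^{a+b}$ by block diagonal matrices.

The top exterior power of the second block is then an extremal weight vector of some $E(\varpi_i)$, where $i$ is a node of $\SL_{a+b}$. It is a $Q$-eigenvector, and it is proportional to none of the $\Delta_{j'}$, $j'\in S$. By \eqref{van} we have $i\neq l-1$, so it is a basic prime. By \eqref{all} it is $\Delta$, whence $i=l-2$. Then $Q$ lies in a conjugate of $P_{l-2}$, contrary to our assumption. This proves the claim.

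\smallskip

{\it Step} 7. It remains to consider $\mathfrak n_l=\mathfrak n\cap\mathfrak u_l$, where $\mathfrak u_l=\bigwedge^2k^m$.

Suppose that $\mathfrak n_l=\mathfrak u_l$. Then $N=U_S$. By \eqref{M}, either $Q$ is parabolic, or $X$ is spherical of rank one with $\mu$ proportional to $\alpha_{l-3}+2\alpha_{l-2}+\alpha_{l-1}$. This is case (a).

Suppose that $\mathfrak n_l=0$. Then the image of $Q$ in $\SO_{2m}$ lies in $\GL_m$, which fixes a nonzero $\omega\in\bigwedge^2k^{2m}$. Let $v\in\bigwedge^sk^{2l}$ be the highest vector ($v=1$ if $s=0$). Then $v$ and $v\wedge\omega$ are $Q$-eigenvectors with the same character. They lie in distinct simple self-dual modules, since $s+2\leqslant l-1$. This contradicts Corollary~\ref{sd}.

In the remaining case $\mathfrak u_l$ is a reducible $M$-module. So $m=4$, the last factor of $M'$ is $\Symp_4$, and $\mathfrak n_l$ is one of the two simple summands of $\bigwedge^2k^4$, of dimensions $1$ and $5$. Here $s=l-4\geqslant1$. The image $K$ of $Q$ in $\SO_8$ has dimension $11+\dim\mathfrak n_l$. By Lemma~\ref{ind}, $2\dim K\geqslant28$. Hence $\dim\mathfrak n_l=5$ and $\dim K=16$.

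Up to a determinant twist, one of the half-spin modules of $\Spin_8$ is $\bigwedge^0k^4\oplus\bigwedge^2k^4\oplus\bigwedge^4k^4$. On it $\mathfrak u_l$ acts by exterior multiplication, and the center of $\mathfrak{gl}_4$ kills the middle summand. So the Lie algebra of $K$ kills the $\Symp_4$-invariant vector of the middle summand, which is nonisotropic, and preserves the isotropic line $\bigwedge^4k^4$. Comparing dimensions, $K$ is the parabolic subgroup of $\Spin_7$ described in (c).

Finally, $[\mathfrak u_s,\mathfrak n_l]$ is a nonzero submodule of the weight space of $\alpha_s+\alpha_l$ in $\mathfrak u$. That space is a simple $M$-module, so it lies in $\mathfrak n$. Together with the $\mathfrak u_j$, $j\in S\setminus\{l\}$, it generates the Lie algebra of $U_{S\setminus\{l\}}$. Thus $U_{S\setminus\{l\}}\subseteq Q$. In view of \eqref{all} and \eqref{M}, we are in case (c).
\end{proof}

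\section{\bf \boldmath $\gtd(G:G/Q)\geqslant3$ for $G$ of types ${\sf D}_l$, $l$ odd, and ${\sf E}_6$}\label{s3}

The first lemma uses the classical triple ratio of flags.

\begin{lemma}\label{triple}
If $\varpi_i^*=\varpi_j$ and $i\neq j$, then $\gtd(G:G/P_{i,j})<3$.
\end{lemma}

\begin{proof}
Three points of $G/P_{i,j}$ determine lines $kv_a\subset E(\varpi_i)$ and $k\xi_a\subset E(\varpi_i)^*$, $a=1,2,3$. Consider the invariant rational function
\[
\frac{\xi_1(v_2)\,\xi_2(v_3)\,\xi_3(v_1)}{\xi_2(v_1)\,\xi_3(v_2)\,\xi_1(v_3)} .
\]
Let $D_{ab}$ be the divisor of $\xi_a(v_b)$. Its components are pulled back from the product of the $a$th and $b$th factors. Being $G$-stable, they are not pulled back from a single factor. So if the function were constant, we would have $D_{12}=D_{21}$. But the classes of these divisors are $(\varpi_j,\varpi_i,0)$ and $(\varpi_i,\varpi_j,0)$.
\end{proof}

\begin{proposition}\label{D3}
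Let $G=\Spin_{2l}$ with $l\geqslant5$ odd, and let $Q$ be nonparabolic. Then $\gtd(G:G/Q)\geqslant3$ if and only if $Q$ is conjugate to $(P_{l-1},P_{l-1})$ or $(P_l,P_l)$.
\end{proposition}

\begin{proof}
{\it Step} 1. Let $\gtd(G:G/Q)\geqslant3$. We first show that $Q\not\subseteq P_1$. Suppose the contrary. Three general isotropic lines span a nondegenerate $3$-space, and such triples form one orbit. The identity component of the stabilizer of a triple is $R=\Spin_{2l-3}$. By (F3), $R$ has an open orbit in $Y_1\times Y_2\times Y_3$, where the $Y_a\cong P_1/Q$ are the fibers over the three lines.

Some $g\in G$ interchanges the first two lines and fixes the third. It normalizes $R$. All automorphisms of $R$ are inner, so we may choose $g$ to centralize $R$. Then $Y_1$ and $Y_2$ are isomorphic $R$-varieties, and $\gtd(R:Y_1)\geqslant2$. All weights of $R$ are self-dual. By Corollary~\ref{sd} and Lemma~\ref{zero}, the open $R$-orbit in $Y_1$ is complete. Hence $P_1/Q$ is complete and $Q$ is parabolic, a contradiction.

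\smallskip

{\it Step} 2. Write $Q=M\ltimes N\subseteq P_S$ as in (F4). By \cite[Lemma 6]{P}, $Q$ is not reductive. So $N\neq1$ and $S\neq\varnothing$. By \cite[Theorem 3]{P}, $\gtd(G:G/P_i)\geqslant3$ only for $i=1,l-1,l$. With Step~1, this shows that $Q$ lies in no conjugate of $P_i$ for $i\leqslant l-2$. By Lemma~\ref{triple}, we have $S=\{l\}$ up to the diagram automorphism.

In particular, cases (b) and (c) do not occur. By Proposition~\ref{nec}, $G/Q$ is spherical of rank at most one. The same then holds for $\SL_l/(M,M)$. As $l$ is odd, (F5) gives $(M,M)=\SL_l$. The group $U_l=\bigwedge^2k^l$ is a simple $\SL_l$-module, so $N=U_l$. Hence $Q=(P_l,P_l)$.

\smallskip

{\it Step} 3. Conversely, let $Q=(P_l,P_l)$, so that $G/Q$ is the cone of nonzero pure spinors. Neither $G$ nor $Q$ has nontrivial characters. By (F1) and (F2), it suffices to show that every regular invariant of three pure spinors is constant.

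Let $F\ne0$ be such an invariant, of multidegree $(n_1,n_2,n_3)$ with all $n_a\geqslant0$, and let $F(v_1,v_2,v_3)\neq0$. As $l$ is odd, the maximal isotropic subspaces of $v_1$ and $v_2$ have a common nonzero vector $u$. Complete $u$ to a hyperbolic pair $u,u'$. Let $\gamma(t)\in G$ multiply $u$ by $t^2$ and $u'$ by $t^{-2}$, and act trivially on their orthogonal complement. The weights of $\gamma$ on spinors are $\pm1$, and $v_1$, $v_2$ have weight $1$. Hence
\[
F(v_1,v_2,v_3)=t^{\,n_1+n_2-n_3}F\bigl(v_1,v_2,t\gamma(t)v_3\bigr),
\]
and the last factor is a polynomial in $t$. Therefore $n_1+n_2\leqslant n_3$. Adding the two analogous inequalities gives $n_1=n_2=n_3=0$.
\end{proof}

\begin{proposition}\label{E3}
Let $G$ be of type ${\sf E}_6$. If $\gtd(G:G/Q)\geqslant3$, then $Q$ is parabolic.
\end{proposition}

\begin{proof}
Assume that $Q\neq G$, and write $Q=M\ltimes N\subseteq P_S$ as in (F4). As before, $N\neq1$. By \cite[Theorem 3]{P} and Lemma~\ref{triple}, we may assume that $S=\{1\}$. Then $(L_1,L_1)=\Spin_{10}$, and $U_1$ is a half-spin module.

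Choose weights $\mu_1,\mu_2,\mu_3$ of the $27$-dimensional module with sum zero. Their weight lines define a point $z\in(G/P_1)^3$. The roots of $G_z$ are those having nonnegative product with every $\mu_a$, that is, those orthogonal to all three. They form a system of type ${\sf D}_4$. So $\dim G_z=30=78-3\cdot16$, and the orbit of $z$ is open. By (F3), $G_z^0$ has an open orbit in the product of the three fibers. In particular, $\dim P_1/Q\leqslant10$.

The only proper connected reductive subgroup of $\Spin_{10}$ of codimension at most $10$ is $\Spin_9$. If $(M,M)=\Spin_9$, each fiber maps onto a finite quotient of the affine quadric $\SO_{10}/\SO_9$. There $G_z^0$ acts through $\SO_8\times\SO_2$, which has no open orbit, because it preserves the squared length of the projection to $k^2$. So $(M,M)=\Spin_{10}$, and therefore $N=U_1$.

Thus $Q$ is $P_1$ or $(P_1,P_1)$. In the second case the fibers are the three punctured weight lines. The group $G_z^0$ acts on them through the characters $\mu_a$, whose sum is zero, so it has no open orbit in their product. Hence $Q=P_1$.
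\end{proof}

\section{\bf Proofs of Theorems~\ref{t1}--\ref{t5}}

\noindent{\it Proof of Theorem~{\rm\ref{t1}}.} This is Proposition~\ref{p1}. \qed

\medskip

\noindent{\it Proof of Theorem~{\rm\ref{t2}}.} For these groups $w_0=-1$, so all eigenfunctions are self-dual. If $\gtd(G:G/Q)\geqslant2$, then $Q$ is parabolic by Corollary~\ref{sd} and Lemma~\ref{zero}. The converse follows from the Bruhat decomposition. \qed

\medskip

\noindent{\it Proof of Theorem~{\rm\ref{t3}}.} Combine Propositions~\ref{suff} and \ref{nec}. \qed

\medskip

\noindent{\it Proof of Theorem~{\rm\ref{t4}}.} By Theorem~\ref{t2}, only ${\sf D}_l$ with $l$ odd and ${\sf E}_6$ need to be considered. They are covered by Propositions~\ref{D3} and \ref{E3}. The cone of pure spinors maps equivariantly onto $G/P_{l-1}$ or $G/P_l$, and these have generic transitivity degree $3$ by \cite[Theorem 3]{P}. So the degree of the cone is exactly $3$. \qed

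\medskip

\noindent{\it Proof of Theorem~{\rm\ref{t5}}.} Let $V_1,\ldots,V_n$ be general $r$-dimensional subspaces of $k^{nr-1}$. The sum map $\bigoplus V_a\to k^{nr-1}$ is surjective, and its kernel is spanned by a vector $(v_1,\ldots,v_n)$ with all $v_a\neq0$. The $n$-tuples with these properties form one open $G$-orbit.

The stabilizer of $(V_1,\ldots,V_n)$ in $\GL_{nr-1}$ consists of the tuples $(g_a)\in\prod\GL(V_a)$ that multiply all the $v_a$ by one and the same scalar. Hence the stabilizer in $G$ maps onto $\prod R_a$, where $R_a$ is the stabilizer of the line $kv_a$ in $\PGL(V_a)$.

Up to a finite covering, the fiber of $(G/Q)^n$ over this tuple is a product of $n$ copies of $\PGL(V)/H$. By (F3), $\gtd(G:G/Q)\geqslant n$ if and only if the stabilizer of a line has an open orbit in $\PGL(V)/H$. This is equivalent to $H$ having an open orbit in $\PP(V)$, which contains $W$ as an $H$-stable open subset. \qed

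\end{document}
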